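\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Nb}{{\bf N}}
\newcommand{\Eb}{{\bf E}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cov}{{\rm cov}({\mathcal M})}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pure states without the continuum hypothesis]
{Pure states and abelian subalgebras without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Akemann and Weaver used the continuum hypothesis to find a classically
normal, singular pure state on every infinite dimensional, separably
represented factor. We show that their conclusion is independent of ZFC:
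it follows from $\cov=\cc$ and fails under filter dichotomy. Its main
consequence needs much less. If $\dd=\cc$, then a separably represented
von Neumann algebra has a pure state that is multiplicative on no MASA iff
it is not subhomogeneous. Such a state exists in ZFC alone whenever the
algebra is not the direct sum of a subhomogeneous algebra and finitely
many factors.
\end{abstract}

\maketitle

DEFINITION: Let $f$ be a pure state of a von Neumann algebra $M$. As in
\cite{aw}, $f$ is {\it classically normal} if each of its multiplicative
restrictions to a von Neumann subalgebra is normal. We call $f$
{\it nowhere multiplicative} if it is multiplicative on no maximal abelian
self-adjoint subalgebra (MASA) of $M$. The algebra $M$ is
{\it subhomogeneous} if it is a finite direct sum of matrix algebras over
abelian algebras. The algebras $M$ and $N$ below always act on a separable
Hilbert space $H$.

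A classically normal, singular pure state is nowhere multiplicative (Lemma
\ref{easy}c). We show that the two properties depend on set theory in
different ways. Theorem \ref{cn} obtains the main result of \cite{aw} from
a hypothesis weaker than the continuum hypothesis (CH), and shows that
some hypothesis is unavoidable. Theorem \ref{main}, our main result,
produces nowhere multiplicative pure states in ZFC on a large class of
algebras. Assuming $\dd=\cc$, it produces them on every algebra that could
have one, including infinite dimensional factors of every type. We have
not removed the hypothesis $\dd=\cc$ for factors. Proposition
\ref{diffuse} identifies an obstacle to doing so.

The problem goes back to Kadison and Singer \cite{ks}, who asked whether
each pure state of $\Bc(H)$ is multiplicative on some MASA. Under CH,
counterexamples were found by Akemann and Weaver for $\Bc(H)$ \cite{aw0}
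and for all infinite dimensional factors \cite{aw}. The case of
$\bigoplus_n M_n({\bf C})$, left open in \cite{aw}, was settled under CH
by Akemann, Anderson and Tanbay \cite{aat}. For $\Bc(H)$, Farah and Weaver
worked with weaker hypotheses, $\cov=\cc$ among them
\cite[\S 12.5]{farah}. Koszmider \cite{kos} then constructed in ZFC a pure
state of $\Bc(H)$ which, by the theorem of Marcus, Spielman and Srivastava
\cite{mss}, is multiplicative on no {\it atomic} MASA. He left open
whether it can be multiplicative on a nonatomic one.

We borrow Koszmider's idea of placing projections in tensor factors
indexed by the nodes of a tree. His dimension count is replaced by a
moment estimate for random symmetries. This applies to any MASA in an
algebra of any type, and it does not use \cite{mss}. Our use of $\dd=\cc$
is modelled on Ketonen's construction of P-points \cite{ket}; see
\cite{bice, gould} for other noncommutative analogues of P-points.

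We need the following set theory, all of which is in \cite{blass}. Write
$\Nb=\{1,2,\dots\}$ and $\cc=2^{\aleph_0}$. Given fewer than $\dd$
functions $\Nb\to\Nb$, there is one function that exceeds each of them
infinitely often. Given fewer than $\cov$ dense subsets of a countable
poset, there is a filter that meets them all. We have
$\aleph_1\le\cov\le\dd\le\cc$. {\it Filter dichotomy} says that for every
proper filter $\Fc$ on $\Nb$ containing the cofinite sets there is a
finite-to-one map $h:\Nb\to\Nb$ such that
$h(\Fc)=\{X:h^{-1}(X)\in\Fc\}$ is either the cofinite filter or an
ultrafilter. Filter dichotomy and $\dd=\cc$ both hold in Miller's model
(\cite{bl}; \cite[\S\S 9, 11.9]{blass}).

Call a set $S$ of positive elements of $M$ {\it admissible} if some state
vanishes on it. A {\it partition of unity} is a sequence $(e_n)$ of
orthogonal projections with sum $1$, and $e_X$ means $\sum_{n\in X}e_n$. A
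{\it symmetry} is a self-adjoint unitary. We often use the fact that if
$f$ is a state, $0\le a\le1$ and $f(a)=1$, then $f(ax)=f(xa)=f(x)$ for all
$x$. The first lemma is routine.

\begin{lemma}\label{easy}
a. $S$ is admissible iff no finite sum of elements of $S$ is invertible.
The set of states vanishing on $S$ is the weak* closed convex hull of the
pure states that it contains.

b. A singular state, in particular a pure state that is not normal,
vanishes on all the terms of some partition of unity.

c. If a state of $M$ is not normal and is multiplicative on a MASA $A$,
then its restriction to $A$ is singular.
\end{lemma}

\begin{proof}
A positive element is annihilated by some state iff it is not invertible,
and the states vanishing on $S$ form a weak* closed face. So part a
follows from compactness and the Krein--Milman theorem.

If $f$ is singular, then every nonzero projection dominates a nonzero
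projection on which $f$ vanishes \cite[Theorem III.3.8]{tak}. A maximal
orthogonal family of such projections gives part b.

In part c the restriction is pure, hence normal or singular. If it were
normal, its support $e$ would be minimal in $A$. Then $eMe$ commutes with
$A$, so $eMe={\bf C}e$, and the state would be normal on $M$.
\end{proof}

\begin{lemma}\label{step}
Let $N$ be a factor, let $S\subset N$ be admissible with $|S|<\cov$, and
let $(e_n)$ be a partition of unity. There is $c\ge0$ such that
$S\cup\{c\}$ is admissible and every state $f$ with $f(c)=0$ satisfies
either

1. $f(e_n)>0$ for some $n$, or

2. $f(e_X)=1/2$ for some $X\subset\Nb$.
\end{lemma}

\begin{proof}
{\bf Case 1:} Some state $g$ vanishing on $S$ has $g(e_n)>0$ for some $n$.
By Lemma \ref{easy}a we may take $g$ pure. By excision
\cite[Proposition 2.2]{aap} there is $0\le a\le1$ with $g(a)=1$ and
$\|ae_na-g(e_n)a^2\|<g(e_n)$. Put $c=1-a$. If $f(c)=0$ then
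$|f(e_n)-g(e_n)|<g(e_n)$, so 1 holds.

{\bf Case 2:} Every state vanishing on $S$ vanishes on every $e_n$. A
{\it link} is a triple $(I,I',w)$, where $I<I'$ are finite intervals of
$\Nb$ and $w\in N$ is a partial isometry with $w^*w\le e_I$ and
$ww^*\le e_{I'}$. Then
$$P_w=\tfrac12(w^*w+ww^*+w+w^*)$$
is a projection under $e_I+e_{I'}$, and $P_we_IP_w=\frac12P_w$.

Let $y$ be a finite sum of elements of $S$, let $\eps>0$ and let
$n\in\Nb$. We claim that there are a link with $\min I>n$ and a unit
vector $\xi$ such that
\begin{equation}\label{link}
\langle(y+1-P_w)\xi,\xi\rangle<\eps .
\end{equation}
Some state is $0$ on $y$ and $1$ on $e_{(n,\infty)}$. So there is a unit
vector $\eta$ with $\langle y\eta,\eta\rangle<\eps/4$ in
$e_{(n,\infty)}H$, and hence there is one in $e_IH$ for some finite
interval $I>n$. Spectral theory for $e_Iye_I$ gives a nonzero projection
$r\le e_I$ with $ryr\le\eps/4$. In the same way we get $I'>I$ and a
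nonzero projection $r'\le e_{I'}$ with $r'yr'\le\eps/4$. As $N$ is a
factor, there is a partial isometry $w\ne0$ with $w^*w\le r$ and
$ww^*\le r'$. If $\zeta$ is a unit vector in its initial space, then
$\xi=(\zeta+w\zeta)/\sqrt2$ is fixed by $P_w$ and
$\langle y\xi,\xi\rangle\le\eps/2$. This proves the claim.

Since \eqref{link} is a strong* open condition on $w$, the claim remains
true if for each pair $I,I'$ we allow only a fixed countable strong* dense
set of $w$'s. The finite sequences of allowed links with
$I_1<I_1'<I_2<I_2'<\cdots$ form a countable poset under extension. For
each $y$ and each rational $\eps>0$, the sequences containing a link that
satisfies \eqref{link} for some $\xi$ are dense. A filter meeting these
fewer than $\cov$ dense sets gives a sequence of links $(I_j,I_j',w_j)$.
Put $P=\sum_jP_{w_j}$, $X=\bigcup_jI_j$ and $c=1-P$. By \eqref{link} no
$y+c$ is invertible, so $S\cup\{c\}$ is admissible. Finally
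$Pe_XP=\frac12P$, so $f(c)=0$ implies 2.
\end{proof}

Part b of the next theorem rests on an observation of Borodulin-Nadzieja,
Cancino-Manr\'iquez and Morawski \cite[\S 2]{bcm} about finitely additive
measures on $\Nb$. We repeat their short argument.

\begin{theo}\label{cn}
a. Assume $\cov=\cc$. Then $M$ has a classically normal, singular pure
state iff some direct summand of $M$ is an infinite dimensional factor.

b. Assume filter dichotomy. Then every singular state of $M$ has a
multiplicative, singular restriction to some abelian von Neumann
subalgebra. In particular $M$ has no classically normal, singular pure
state.
\end{theo}

\begin{proof}
a. Let $N$ be an infinite dimensional factor. Let $S_0$ consist of the
terms of a partition of unity into nonzero projections; it is admissible.
List all partitions of unity of $N$ in order type $\cc$. Starting from
$S_0$, apply Lemma \ref{step} to each in turn and take unions at limit
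ordinals. Each step adds one element, so the lemma always applies. By
Lemma \ref{easy}a some pure state $f$ vanishes on the final set. It is
singular because it vanishes on $S_0$. If $f$ were multiplicative and not
normal on a von Neumann subalgebra, then Lemma \ref{easy}b, applied in
that subalgebra, would give a partition of unity violating both 1 and 2.
So $f$ is classically normal. If $N=zM$ with $z$ central, then
$x\mapsto f(zx)$ is the required state of $M$.

The converse is in \cite{aw} and needs no hypothesis. A pure state is
multiplicative on the center, so a classically normal one lives on a
factor summand. If the state is singular, that summand is infinite
dimensional.

b. Let $f$ be singular, choose $(e_n)$ by Lemma \ref{easy}b, and let
$\Fc=\{X:f(e_X)=1\}$. Take $h$ from filter dichotomy and put
$e'_k=e_{h^{-1}(k)}$. Then $Y\mapsto f(e'_Y)$ is a finitely additive
probability measure that vanishes on finite sets. In an uncountable almost
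disjoint family of infinite sets, only countably many members can have
positive measure. So some infinite set is null, and $h(\Fc)$ is not the
cofinite filter. Hence it is a free ultrafilter, which says that $f$ is
multiplicative and singular on the von Neumann algebra generated by the
$e'_k$.
\end{proof}

REMARK: In $\Bc(H)$ we can take the $e_n$ of rank one, and then the $e'_k$
have finite rank. So it is consistent that every pure state of $\Bc(H)$ is
multiplicative on the algebra generated by some partition of unity into
finite rank projections. This was conjectured by Farah
(\cite[p.~336]{farah}; see \cite[\S 4.1]{kos}).
\bigskip

We turn to MASAs, beginning with two general lemmas. The first is a form
of the noncommutative Khintchine inequality (compare \cite{lp}). Put
$C_p=4^pp!$.

\begin{lemma}\label{khin}
Let $x_1,\dots,x_n$ be normal elements of a unital C*-algebra with
$\sum x_j^*x_j\le\delta$. Let $X=\sum\theta_jx_j$, where the $\theta_j$
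are independent uniform random signs. Then
$\Eb\,\varphi(X^{*p}X^p)\le C_p\delta^p$ for every state $\varphi$ and
every $p\in\Nb$.
\end{lemma}

\begin{proof}
Let $X$ act on the functions from $\{\pm1\}^n$ to the GNS space of
$\varphi$, with the $L^2$ norm. Expand such a function as
$\eta=\sum_T(\prod_{j\in T}\theta_j)\eta_T$. Then $X=X_++X_-$, where $X_+$
raises the degree $|T|$ by one and $X_-$ lowers it by one. If $\eta$ has
degree at most $k$, then
$$\|X_+\eta\|^2=\sum_T\Big\|\sum_{j\in T}x_j\eta_{T\setminus\{j\}}\Big\|^2
\le(k+1)\sum_T\sum_{j\in T}\|x_j\eta_{T\setminus\{j\}}\|^2
\le(k+1)\delta\|\eta\|^2 .$$
Also $X_-$ is the adjoint of the raising operator built from the $x_j^*$,
so $\|X_-\eta\|^2\le k\delta\|\eta\|^2$. Thus
$\|X\eta\|^2\le4(k+1)\delta\|\eta\|^2$. Apply this $p$ times, starting
from the function constantly equal to the cyclic vector.
\end{proof}

If $\Pi=\{e_1,\dots,e_n\}$ is a finite partition of unity, put
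$E_\Pi(x)=\sum e_jxe_j$. This is the average of $uxu$ over the group of
symmetries $u=\sum\theta_je_j$.

\begin{lemma}\label{split}
Every MASA $A$ of $M$ contains a projection $z$ with the following
properties.

a. As $\Pi$ runs through the finite partitions of unity in $A$, directed
by refinement, $E_\Pi(zxz)$ converges strongly for each $x\in M$ to an
element $E(x)$ of $A$.

b. If $\varphi$ is a normal positive functional with $\varphi(z)=0$ and
$\eps>0$, then there are a symmetry $u\in A$ and a projection $c\in M$
with $\varphi(1-c)+\varphi(ucu)<\eps$.
\end{lemma}

\begin{proof}
Let $G$ be the group of symmetries in $A$. The support of a normal state
that is invariant under conjugation by $G$ commutes with $G$, so it lies
in $A$. Let $z$ be the supremum of these supports (zero if there are
none).

For part a we may assume $z\ne0$. Countably many of the supports already
have supremum $z$, so $z$ is the support of one invariant normal state
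$\psi$. On the GNS space of $(zMz,\psi)$ the maps $E_\Pi$ induce a
decreasing net of orthogonal projections. Hence $E_\Pi(zxz)\xi_\psi$
converges in norm. The vector $\xi_\psi$ is separating and the net
$E_\Pi(zxz)$ is bounded, so this net converges strongly. Its limit
commutes with $G$ and therefore lies in $A$.

For part b, put $M$ in standard form, with conjugation $J$. Each normal
positive functional is $\omega_\xi$ for a unique $\xi$ in the natural
cone, and $\|\xi-\eta\|^2\le\|\omega_\xi-\omega_\eta\|$ for $\xi,\eta$ in
the cone \cite[Lemma 2.10]{haa}. The representation $\rho(u)=uJuJ$ of $G$
preserves the cone. A vector $\zeta$ fixed by $\rho(G)$ defines an
invariant functional, so $z\zeta=\zeta$. Write $\varphi=\omega_\xi$ with
$\xi$ in the cone. Then $z\xi=0$, so $\xi$ is orthogonal to all the fixed
vectors. The averages of $\rho$ over the finite subgroups of $G$ decrease
to the projection onto the fixed vectors. It follows that
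$\langle\rho(u)\xi,\xi\rangle<\eps$ for some $u\in G$. Put
$\varphi'=\varphi(u\cdot u)=\omega_{\rho(u)\xi}$, and let $c$ be the
support of $(\varphi-\varphi')_+$. Then
$$2\varphi(c)-2\varphi(ucu)=\|\varphi-\varphi'\|
\ge\|\xi-\rho(u)\xi\|^2>2\varphi(1)-2\eps. \qedhere$$
\end{proof}

\noindent{\bf NOTATION.} Put $p_m=2m+2$. Fix integers $d_1<d_2<\cdots$
growing so fast that, with $\eps_m=d_m^{-m}$,
\begin{equation}\label{growth}
d_m\ge2^m4^{p_m}C_{p_m}\qquad\hbox{and}\qquad
\sum_{m>l}\frac m{d_m}\le4^{-l}\eps_l
\end{equation}
for all $m$ and $l$. (The second condition holds if
$d_m\ge m8^m/\eps_{m-1}$ for $m>1$.) Let $V_m=\{\pm1\}^{d_m}$, let $V$ be
the compact space $\prod_mV_m$, and let
$\Sigma_m=V_1\times\dots\times V_{m-1}$ (a single point if $m=1$). Put
$$B_m=\bigotimes_{\sigma\in\Sigma_m}M_{d_m}({\bf C}).$$
For $v\in V$, let $R_{v,m}\in B_m$ be the rank one projection onto
${\bf C}v_m$ in the tensor factor with index $(v_1,\dots,v_{m-1})$,
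tensored with the identity in the other factors.

In the next three lemmas we assume that $M$ contains copies of the $B_m$
whose units $Q_m$ are mutually orthogonal. Put $R_v=\sum_mR_{v,m}$ and
$\Delta(x)=\sum_mQ_mxQ_m$. Averaging over the unitary group of $B_m$ gives
a normal state $\varphi_m$ of $M$ with $\varphi_m(Q_m)=1$ and
$\varphi_m(bx)=\varphi_m(xb)$ for $b\in B_m$, $x\in M$. In particular
\begin{equation}\label{cut}
\varphi_m(RyR)\le\varphi_m(y)\quad
\hbox{for $y\ge0$ and projections $R\in B_m$.}
\end{equation}
Finally let
\begin{align*}
\Kc=\{1-R_v:v\in V\}&\cup\{Q_m:m\in\Nb\}\\
&\cup\{y\in M:0\le y\le1,\ \varphi_m(y)\le\eps_m\hbox{ for all }m\}.
\end{align*}
This set is weak* compact, because $v\mapsto R_v$ is weak* continuous and
$Q_m\to0\in\Kc$.

\begin{lemma}\label{diag}
The set $\Kc$ is admissible. If a state $f$ vanishes on $\Kc$, then $f$ is
not normal and $f=f\circ\Delta$.
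\end{lemma}

\begin{proof}
Consider a finite subset of $\Kc$, and let $v^1,\dots,v^r$ be the distinct
points of $V$ that it involves. For large $m$ the projections $R_{v^i,m}$
belong to different tensor factors, so their product $R$ is a projection
with $\varphi_m(R)=d_m^{-r}$. The state $d_m^r\varphi_m(R\cdot R)$
vanishes on each $1-R_{v^i}$ and on $Q_l$ for $l\ne m$. By \eqref{cut} it
is at most $d_m^{r-m}$ on the third part of $\Kc$. Letting $m\to\infty$,
we see that the sum of our finite set is not invertible. So $\Kc$ is
admissible.

Let $f$ vanish on $\Kc$. Then $f(\sum Q_m)\ge f(R_v)=1$ while $f(Q_m)=0$,
so $f$ is not normal. Let $x$ be a self-adjoint contraction. When
$v_1,\dots,v_{m-1}$ are fixed, the average of $R_{v,m}$ over $v_m$ is
$Q_m/d_m$. So we can choose $v$ recursively in such a way that
$R_m=R_{v,m}$ satisfies $\sum_{l<m}\varphi_l(xR_mx)\le m/d_m$. Put
$T_l=(\sum_{m>l}R_m)xR_l$. By \eqref{cut} and \eqref{growth},
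$\varphi_l(T_l^*T_l)\le4^{-l}\eps_l$. Hence the spectral projection
$t_l=\chi_{(4^{-l},\infty)}(T_l^*T_l)\le R_l$ has
$\varphi_l(t_l)\le\eps_l$, and $\sum t_l\in\Kc$.

Fix $n$, and put $q_l=R_l-t_l$ and $q=\sum_{l\ge n}q_l$. Then $f(q)=1$ and
$\|T_lq_l\|\le2^{-l}$. Moreover
$$q(x-\Delta(x))q=\sum_{l\ge n}(qT_lq_l+q_lT_l^*q).$$
So $|f(x)-f(\Delta(x))|\le2^{2-n}$, and $n$ was arbitrary.
\end{proof}

If $f$ is a state vanishing on $\Kc$, we define a state $F$ on the
C*-algebra of bounded sequences ${\bf x}=(x_m)$ in $M$ by
$$F({\bf x})=f\Big(\sum_mQ_mx_mQ_m\Big).$$
We identify $M$ with the constant sequences. By Lemma \ref{diag}, $F$
extends $f$. By the definition of $\Kc$,
\begin{equation}\label{small}
F({\bf y})=0\quad\hbox{whenever $0\le y_m\le1$ and
$\varphi_m(y_m)\le\eps_m$ for all $m$.}
\end{equation}

\begin{lemma}\label{key}
Suppose that a state $f$ vanishes on $\Kc$ and is multiplicative on a MASA
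$A$. Let $\Nb$ be partitioned into finite sets. Then there is a sequence
${\bf u}=(u_m)$ of symmetries in $A$, constant on each of these finite
sets, such that $|F({\bf u})|<1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the cyclic vector in the GNS representation of $F$. Take
$z$ and $E$ from Lemma \ref{split}. Since $z\in A$, there are two cases.

{\bf Case 1:} $f(z)=0$. Write $z'=1-z$. For each set $L$ of the partition,
apply Lemma \ref{split}b to $\sum_{m\in L}\varphi_m(z'\cdot z')$ with
$\eps=\min_{m\in L}\eps_m$. For $m\in L$, let $u_m$ and $c_m$ be the
resulting symmetry and projection. By \eqref{small}, $F$ vanishes on
$z'(1-{\bf c})z'$ and on $z'{\bf ucu}z'$. As $z'\Omega=\Omega$, this gives
${\bf c}\Omega=\Omega$ and ${\bf cu}\Omega=0$. Hence $F({\bf u})=0$.

{\bf Case 2:} $f(z)=1$. We first choose $v\in V$. Suppose that
$v_1,\dots,v_{m-1}$ have been chosen, write $d=d_m$ and $p=p_m$, and let
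$v_m$ be uniformly distributed on $V_m$. For a unit vector
$w\in{\bf C}^d$, the scalar case of Lemma \ref{khin} gives
$\Eb|\langle d^{-1/2}v_m,w\rangle|^{2p}\le C_pd^{-p}$. If $\omega$ is a
character of $A$, then $\omega\circ E$ is positive with norm at most $1$.
Its restriction to the relevant tensor factor is thus a convex combination
of vector states and $0$. By convexity,
$\Eb\,\omega(E(R_{v,m}))^p\le C_pd^{-p}$. This holds for every $\omega$,
so $\Eb\,(E(R_{v,m})^p)\le C_pd^{-p}$ in $A$. We may therefore fix $v_m$
so that $R_m=R_{v,m}$ satisfies
$$\varphi_m(E(R_m)^p)\le C_pd^{-p}.$$

Now fix a set $L$ of the partition. We continue to write $d,p$ for
$d_m,p_m$, and note that $d^{-p/2}=\eps_m/d$. By Lemma \ref{split}a there
is one partition $\Pi=\{e_j\}$ in $A$ such that $h_m=E_\Pi(zR_mz)$
satisfies $\varphi_m(h_m^p)\le2C_pd^{-p}$ for all $m\in L$. The projection
$q_m=z-\chi_{(d^{-1/2},\infty)}(h_m)$ lies under $z$ and commutes with
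each $e_j$. By \eqref{growth},
\begin{equation}\label{q}
\varphi_m(z-q_m)\le d^{p/2}\varphi_m(h_m^p)\le2C_p\eps_m/d\le\eps_m .
\end{equation}

Let $u=\sum\theta_je_j$ with random signs, and consider the self-adjoint
contraction
$$X_m=R_mq_muR_m=\sum_j\theta_jR_mq_me_jR_m .$$
The coefficients are self-adjoint, and the sum of their squares is
$R_mq_mh_mq_mR_m\le d^{-1/2}$. So Lemma \ref{khin} gives
$\Eb\,\varphi_m(X_m^{2p})\le C_p\eps_m/d$. Put
$t_m=\chi_{(1/4,1]}(X_m^2)$. Then $t_m\le4^pX_m^{2p}$, and \eqref{growth}
yields
$$\Eb\sum_{m\in L}\varphi_m(t_m)/\eps_m\le\sum_{m\in L}2^{-m}\le1 .$$
Fix signs for which $\varphi_m(t_m)\le\eps_m$ for all $m\in L$, and set
$u_m=u$ for these $m$.

Doing this for every $L$ produces sequences ${\bf R}$, ${\bf q}$,
${\bf u}$, ${\bf X}$ and ${\bf t}$. We have ${\bf R}\Omega=\Omega$ because
$f(R_v)=1$, and ${\bf q}\Omega=z\Omega=\Omega$ by \eqref{q} and
\eqref{small}. Thus $F({\bf u})=F({\bf X})$. Since
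${\bf X}^2\le\frac14+{\bf t}$ and $F({\bf t})=0$, we get
$|F({\bf u})|\le\frac12$.
\end{proof}

A state that is multiplicative on $A$ takes the values $\pm1$ on the
symmetries of $A$. So we will have a contradiction if the $u_m$ can be
assembled into a single symmetry. This is easy when central projections
separate the $Q_m$. The next lemma takes their place in a factor.

\begin{lemma}\label{ppoint}
Assume $\dd=\cc$. There is a pure state $f$ vanishing on $\Kc$ with the
following property. If $(b_k)$ is a decreasing sequence of projections and
$f(b_k)=1$ for all $k$, then there are integers $k(m)\to\infty$ such that
$F((b_{k(m)})_m)=1$.
\end{lemma}

\begin{proof}
Suppose that $|S|<\dd$, that $(b_k)$ is a decreasing sequence of
projections, and that a state $g$ vanishes on
$\Kc\cup S\cup\{1-b_k:k\in\Nb\}$. We claim that there are $k(m)\to\infty$
such that $\Kc\cup S\cup\{c\}$ is admissible, where
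$$c=\sum_mQ_m(1-b_{k(m)})Q_m .$$

Let $\Kc_k$ be the set of sums of $k$ elements of $\Kc$, repetitions
allowed. These sets are weak* compact, and they increase with $k$ because
$0\in\Kc$. Fix $k$ and a finite sum $s$ of elements of $S$. For
$y\in\Kc_k$, Lemma \ref{diag} shows that $g$ vanishes on
$y+s+\Delta(1-b_k)$. Also $g(\sum Q_m)=1$. So there are $n$ and a unit
vector $\xi\in(Q_1+\dots+Q_n)H$ with
\begin{equation}\label{wit}
\langle(y+s+\Delta(1-b_k))\xi,\xi\rangle<1/k .
\end{equation}
For fixed $\xi$ this is a weak* open condition on $y$. By compactness, one
value $n=n_s(k)$ serves for all $y\in\Kc_k$.

There are fewer than $\dd$ functions $n_s$. Choose a strictly increasing
function $\gamma$ that exceeds each of them infinitely often, and let
$k(m)=\min\{k:m\le\gamma(k)\}$. Then $k(m)\to\infty$. Given $s$ and a
finite sum $y$ of elements of $\Kc$, there are arbitrarily large $k$ with
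$y\in\Kc_k$ and $n_s(k)\le\gamma(k)$. For such $k$ we have
$1-b_{k(m)}\le1-b_k$ whenever $m\le n_s(k)$. So the vector in \eqref{wit}
satisfies $\langle(y+s+c)\xi,\xi\rangle<1/k$. Hence $y+s+c$ is not
invertible, and the claim follows.

Now list all decreasing sequences of projections in order type $\cc$.
Begin with $S=\emptyset$ and take unions at limit ordinals. On reaching
$(b_k)$, add the element $c$ above to $S$ if
$\Kc\cup S\cup\{1-b_k:k\in\Nb\}$ is admissible, and otherwise add nothing.
At every stage $|S|<\cc=\dd$ and $\Kc\cup S$ is admissible. Let $f$ be a
pure state vanishing on $\Kc$ and on the union of all the sets $S$. If
$f(b_k)=1$ for all $k$, then $f$ itself shows that $c$ was added when
$(b_k)$ was reached. So $f(c)=0$, as required.
\end{proof}

\begin{theo}\label{main}
a. If $M$ is not the direct sum of a subhomogeneous algebra and finitely
many factors (either part may be absent), then $M$ has a nowhere
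multiplicative pure state. No hypothesis beyond ZFC is needed.

b. Assume $\dd=\cc$. Then $M$ has a nowhere multiplicative pure state iff
$M$ is not subhomogeneous. In particular every factor of type
$I_\infty$, $II$ or $III$ has one.
\end{theo}

\begin{proof}
a. Either $M$ has a type $I_n$ summand for infinitely many finite $n$, or
the complement of its finite type $I$ part has infinite dimensional
center. In both cases there are orthogonal central projections $z_m$ such
that $z_mM$ contains a (possibly nonunital) copy of $B_m$. Use these
copies to define $\Kc$, and let $f$ be any pure state vanishing on $\Kc$.

Suppose that $f$ is multiplicative on a MASA $A$. Apply Lemma \ref{key} to
the partition of $\Nb$ into singletons. Since $A$ contains the center,
$u=\sum u_mz_m+(1-\sum z_m)$ is a symmetry in $A$. But
$f(u)=f(\Delta(u))=F({\bf u})\ne\pm1$, a contradiction.

b. A pure state of $M_n(C(X))$ has the form
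$a\mapsto\langle a(x)\xi,\xi\rangle$. It is multiplicative on the MASA of
functions that are diagonal in an orthonormal basis containing $\xi$. So a
subhomogeneous algebra has no nowhere multiplicative pure state.

For the converse we may assume, by part a, that $M$ has an infinite
dimensional factor as a summand. Then $M$ contains orthogonal copies of
the $B_m$. Let $f$ be given by Lemma \ref{ppoint}, and suppose that $f$ is
multiplicative on a MASA $A$. By Lemmas \ref{diag} and \ref{easy} there
are projections $b_k\downarrow0$ in $A$ with $f(b_k)=1$ for all $k$. Take
$k(m)\to\infty$ with $F((b_{k(m)}))=1$. As $\varphi_m$ is normal, we can
also choose $k'(m)$ with $\varphi_m(b_{k'(m)})\le\eps_m$. Then
$F((b_{k'(m)}))=0$ by \eqref{small}.

Choose $1=n_1<n_2<\cdots$ so that $k(m)<n_{j+1}$ implies
$k'(m)\le n_{j+2}$. Put
$$L_j=\{m:n_j\le k(m)<n_{j+1}\},\qquad a_j=b_{n_j}-b_{n_{j+2}} .$$
The sets $L_j$ are finite and partition $\Nb$, and
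\begin{equation}\label{loc}
1-a_j\le(1-b_{k(m)})+b_{k'(m)}\qquad(m\in L_j).
\end{equation}
Let ${\bf u}$ come from Lemma \ref{key} for this partition. Write
$u^{(j)}$ for its value on $L_j$, with $u^{(j)}=1$ if $L_j$ is empty.

For any $X\subset\Nb$, the identity $f=f\circ\Delta$ gives
$$f(x)=f(Q_XxQ_X)+f(Q_{\Nb\setminus X}\,x\,Q_{\Nb\setminus X}).$$
As $f$ is pure, $f(Q_X)\in\{0,1\}$. So we can let $P$ be either the even
or the odd numbers in such a way that $X=\bigcup_{j\in P}L_j$ has
$f(Q_X)=1$. The projections $a_j$, $j\in P$, are orthogonal, so
$$u=\sum_{j\in P}u^{(j)}a_j+\Big(1-\sum_{j\in P}a_j\Big)$$
is a symmetry in $A$. Put $w_m=a_j$ if $m\in L_j$ with $j\in P$, and
$w_m=0$ if $m\notin X$. By \eqref{loc} and the choice of $X$ we have
$F({\bf w})=1$. Also $uw_m=u_mw_m$ for all $m$. Therefore
$$f(u)=F(u{\bf w})=F({\bf uw})=F({\bf u})\ne\pm1,$$
which is again a contradiction.
\end{proof}

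\begin{coro}
In ZFC, the algebra $\bigoplus_nM_n({\bf C})$ has a nowhere multiplicative
pure state. So does $Z\mathbin{\bar\otimes}N$ whenever $Z$ is an infinite
dimensional, separably represented abelian von Neumann algebra and $N$ is
an infinite dimensional factor.
\end{coro}

\begin{proof}
Theorem \ref{main}a applies to both.
\end{proof}

\begin{coro}
It is consistent with ZFC that every infinite dimensional, separably
represented factor has a nowhere multiplicative pure state, while none has
a classically normal, singular pure state. In particular $\cov$ cannot be
replaced by $\dd$ in Theorem \ref{cn}a.
\end{coro}

\begin{proof}
Apply Theorems \ref{cn}b and \ref{main}b in Miller's model.
\end{proof}

It remains open whether ZFC alone gives a nowhere multiplicative pure
state on $\Bc(H)$. We finish by showing what such a state entails. The
inequality we need is a simple case of the weighted square function
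estimates studied by Wilson \cite{wil}. Let $\lambda$ be Lebesgue measure
on $[0,1)$, and let $h_I$ be the $L^2$ normalized Haar function of a
dyadic interval $I$.

\begin{lemma}\label{haar}
Let $D\subset[0,1)$ be measurable and put
$\mu_I=\lambda(D\cap I)/\lambda(I)$. Then every finite sum
$g=\sum c_Ih_I$ satisfies $\int_D|g|^2\le3\sum|c_I|^2\mu_I^{1/2}$.
\end{lemma}

\begin{proof}
Let $g_I$ be the mean of $g$ on $I$, and put $\beta_I=|g_I|^2\mu_I^{1/2}$.
Fix $I$ and write $x=g_I$ and $\gamma=\mu_I^{1/2}$. On the two halves of
$I$ the means of $g$ are $x\pm a$, where $|a|^2=|c_I|^2/\lambda(I)$. The
corresponding values of $\mu^{1/2}$ are $s\pm t$, where $s\ge0$ and
$s^2+t^2=\gamma^2$. Since
$2|txa|\le(\gamma-s)|x|^2+(\gamma+s)|a|^2$, the average of $\beta$ over
the two halves is
$$s(|x|^2+|a|^2)+2t\,{\rm Re}(\bar xa)\le\beta_I+3\gamma|a|^2 .$$
Multiply by $\lambda(I)$ and sum over all $I$ longer than $2^{-k}$. As
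$\beta_{[0,1)}=0$, this gives
$\sum_{\lambda(I)=2^{-k}}\lambda(I)\beta_I\le3\sum|c_I|^2\mu_I^{1/2}$. For
large $k$ the left side is at least $\int_D|g|^2$, because
$\mu_I^{1/2}\ge\mu_I$.
\end{proof}

Let $\Zc$ be the ideal of subsets of $\Nb$ of density zero. In
Baumgartner's terminology \cite{bau}, a free ultrafilter $\Uc$ is a
{\it $\Zc$-ultrafilter} if $h(\Uc)$ meets $\Zc$ for every $h:\Nb\to\Nb$.

\begin{prop}\label{diffuse}
Let $f$ be a state of $\Bc(H)$, and let $(e_n)$ be a partition of unity
such that $\Uc=\{X:f(e_X)=1\}$ is a free ultrafilter. If $\Uc$ is not a
$\Zc$-ultrafilter, then $f$ is multiplicative on a nonatomic MASA.
\end{prop}

\begin{proof}
Replacing $e_n$ by $e_{h^{-1}(n)}$ for a suitable $h$, we may assume that
$\Uc$ contains no set of density zero. List the dyadic intervals as
$I_{2^k+j}=[j2^{-k},(j+1)2^{-k})$, $0\le j<2^k$. Infinitely many $e_n$ are
nonzero, so there is $X\in\Uc$ such that $1-e_X$ has infinite rank. Choose
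an orthonormal basis $(\xi_i)$ of $e_XH$ with $\xi_i\in e_{n(i)}H$, and
distinct even integers $k_i$ with $2^{-k_i}\le\lambda(I_{n(i)})$. Let
$U\xi_i$ be the normalized sum of the $h_I$ with $I\subset I_{n(i)}$ and
$\lambda(I)=2^{-k_i}$. These vectors are orthonormal and their span has
infinite codimension, so $U$ extends to a unitary from $H$ onto
$L^2[0,1)$.

Let $D$ be measurable. By Lemma \ref{haar} and the concavity of the square
root,
$$e_XU^*\chi_DUe_X\le3\sum_{n\in X}\mu_{I_n}^{1/2}e_n,\qquad\hbox{so}\qquad
f(U^*\chi_DU)\le3\lim_{n\to\Uc}\mu_{I_n}^{1/2}.$$
By martingale convergence, $\{n:\delta\le\mu_{I_n}\le1-\delta\}$ has
density zero for each $\delta>0$. So $\lim_\Uc\mu_{I_n}$ is $0$ or $1$.
Applying the last inequality to $D$ or to its complement, we find that
$f(U^*\chi_DU)$ is $0$ or $1$. Hence $f$ is multiplicative on
$U^*L^\infty[0,1)U$.
\end{proof}

REMARK: Koszmider's state can be made to induce any prescribed free
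ultrafilter on his sequence of finite dimensional blocks
\cite[\S 4.1]{kos}. Prescribe one that contains every set of density one.
By Proposition \ref{diffuse}, the resulting pure state is multiplicative
on a nonatomic MASA, although on no atomic one. This answers his question.

Proposition \ref{diffuse} and Lemma \ref{easy}b also show that a nowhere
multiplicative pure state of $\Bc(H)$ is either classically normal and
singular, or else gives rise to a $\Zc$-ultrafilter. By Theorem \ref{cn}b,
ZFC does not guarantee a state of the first kind. We do not know whether
it guarantees a $\Zc$-ultrafilter.

\end{document}
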